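# Signs and Gluing in Symplectic Floer Homology

Claude

*Autonomous unpublished manuscript*

## §1. Introduction

This paper gives a short proof of the theorem of Betz and Råde [BR] on operations in the Floer homology of a monotone symplectic manifold. Floer homology was introduced in [F]; for background see [Sa], [HS] and [MS].

Let $(M,\omega)$ be closed of dimension $2n$, with $\omega=\kappa c_1$ on $\pi_2(M)$ for some $\kappa\ge0$. Let $N_0$ and $N_1$ be the minimal Chern numbers on $\pi_2(M)$ and $H_2(M)$. Let $CF_*$ and $CF^*$ be the integral Floer complexes of a regular pair $(H,J)$. Let $\mathfrak J^*_{g,k^-,k^+}$ be the space of framed Riemann surfaces of genus $g$ with $k^-$ negative and $k^+$ positive ends, equipped with perturbation data and having no automorphisms. Counting isolated perturbed holomorphic curves over a semi-regular singular cube $\sigma$ in this space gives
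$$Q\sigma\in (CF^*)^{\otimes k^-}\otimes (CF_*)^{\otimes k^+}.$$
The theorem, [BR, 4.3.2–4.3.6], has four parts. Each holds on chains and on homology.

1. $Q$ is an $S_{k^-}\times S_{k^+}$-equivariant chain map. Its degree is $2n(1-g-k^-)$ modulo $2N_1$, and modulo $2N_0$ if $g=0$.
2. $Q$ turns the gluing of two surfaces along a long neck into the contraction of the corresponding factors, provided one surface has genus zero or all periodic orbits are contractible.
3. $Q$ does the same for the gluing of a surface to itself, provided all periodic orbits are contractible.
4. If $H$ is independent of time, then $Q$ factors through the unframed space $\mathfrak J^{0*}_{g,k^-,k^+}$.

The usual proof has two laborious steps. One constructs coherent orientations by capping off ends and checking that different orders of gluing agree. The other describes the ends of one-dimensional moduli spaces. We avoid both.

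First, we define the sign of a solution by a formula. Cut off the ends of the surface and impose spectral boundary conditions. The linearized operator is then complex linear modulo compact operators, and so has a Leray–Schauder sign. As in Morse theory, the only choice is an orientation of one spectral subspace for each orbit. Coherence reduces to the fact that the quarter turn $(a,b)\mapsto(b,-a)$ has sign $+1$.

Second, we glue only isolated solutions. A one-dimensional moduli space is cut off where the energy far out on an end reaches a fixed small value, and the new boundary points are isolated solutions on a surface with a long neck. One application of the inverse function theorem then gives parts 1, 2 and 3, as well as $d^2=0$. We quote the standard results on asymptotics, index, transversality and compactness, listed in §2.2. We quote no theorem on gluing or orientations.

One point in the statement needs repair. In positive genus, monotonicity on $\pi_2(M)$ does not bound the energy, and the sets that $Q$ should count can be infinite; see §4.4. We therefore count separately for each value $\delta$ of $\omega-\kappa c_1$ on the curve, and obtain maps $Q_\delta$. If $g=0$, or if $\omega=\kappa c_1$ on $H_2(M)$, then only $\delta=0$ occurs and we prove 1–4 as stated. In general we prove them, coefficient by coefficient, for the series $\sum z^\delta Q_\delta$.

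Other constructions of these operations, in varying generality, are in [Sch], [PSS], [Ri] and [AGV]. Coherent orientations are due to Floer and Hofer [FH]. Gluing by a rotation against an auxiliary cylinder is taken from [BR], and the use of a linear equation on that cylinder comes from polyfold theory [HWZ]. Spectral boundary conditions [APS] are applied to gluing and orientations in [KM] and [U]. Asymptotic operators are compared with complex linear ones in [AB], and the Leray–Schauder sign is used for Fredholm maps in [ET]. Cutting off a moduli space is an old device in gauge theory. Our contribution is the sign formula of §3.2 and the reduction of the whole theorem to Proposition 3.4.1.

## §2. Perturbed Holomorphic Curves

**2.1. Data and cubes.** A *trajectory* is a finite energy solution on $Z=\mathbb R\times S^1$ of
$$\partial_tu+J\partial_\theta u+\nabla H=0.\tag{2.1}$$
We assume that $(H,J)$ is *regular*: the periodic orbits are nondegenerate, the linearization at each trajectory is onto, and no $J$-holomorphic sphere with $c_1=1$ meets a periodic orbit. From now on "orbit" means contractible periodic orbit.

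A surface $\Sigma$ is a closed oriented surface $\overline\Sigma$, possibly disconnected, with finitely many punctures. Its ends are ordered, and carry coordinates $(t,\theta)$ in $[0,\infty)\times S^1$ (positive ends) or $(-\infty,0]\times S^1$ (negative ends). In [BR] these coordinates are encoded by a disk and a tangent ray. Removing the parts $|t|>T$ leaves a compact surface $\Sigma_T$.

A *datum* on $\Sigma$ is a conformal structure, standard on the ends, together with a section $R$ of $\Lambda^{0,1}\Sigma\otimes_{\mathbb C}TM$ over $\Sigma\times M$, such that
$$\bar\partial u+R(\cdot,u)=0\tag{2.2}$$
reduces to (2.1) on the ends. Isomorphisms of data preserve the end coordinates. A *cube* $\sigma$ is a smooth family of data parametrized by $x\in[0,1]^q$, up to isomorphism. Its boundary is
$$\partial\sigma=\sum_\nu(-1)^{\nu+1}(\partial^1_\nu\sigma-\partial^0_\nu\sigma).$$
The smooth singular cubes of $\mathfrak J^*_{g,k^-,k^+}$ are the cubes of connected data without automorphisms, with the negative ends listed first. They generate $C_*(\mathfrak J^*_{g,k^-,k^+})$, modulo degenerate cubes. We use nothing else about this space.

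Cubes on $\Sigma_1$ and $\Sigma_2$ have a product $\sigma_1\times\sigma_2$ on $\Sigma_1\sqcup\Sigma_2$. Given a positive end $e^+$ and a negative end $e^-$ of $\Sigma$, keep the parts $0\le t_+\le\ell$ and $-\ell\le t_-\le0$, and identify them by $t_+=t_-+\ell$. This gives a surface $\Sigma^\ell$ with a *neck*, and a cube $\sigma^\ell$. Up to the order of the ends, the two gluing operations of [BR] are $(\sigma_1\times\sigma_2)^\ell$ and $\sigma^\ell$.

We give $Z$ the ends $t\le0$ and $t\ge0$. Gluing $Z$ to an end $e$ of $\Sigma$ then returns $\Sigma$, and the free end of $Z$ becomes the part $|t|\ge\ell$ of $e$.

**2.2. Moduli spaces.** A *solution* for $\sigma$ is a pair $(x,u)$, where $u$ solves (2.2) for the datum at $x$ and has finite energy. The energy density is $|\partial_tu|^2$ on ends and necks, and $\frac12|du|^2$ elsewhere. We write $D$ for the linearization in $(x,u)$. We shall quote three facts, (A), (B) and (C).

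**(A)** *Asymptotics and index* ([F], [Sa], [Sch]). On each end a solution converges to a periodic orbit, exponentially with all derivatives. The linearization is Fredholm from $H^{s+1}$ to $H^s$, with kernel and cokernel independent of $s\ge0$. We consider only solutions with contractible limits. Fixing a spanning disk for each orbit gives a class $[u]\in H_2(M)$. With the Conley–Zehnder index $\mu$ normalized as in [BR], the index in the variable $u$ is
$$\operatorname{ind}u=n\chi(\overline\Sigma)-2nk^-+\sum_{\rm neg}\mu(\alpha_e)-\sum_{\rm pos}\mu(\alpha_e)+2c_1[u].\tag{2.3}$$

The *dimension* of a solution is $q+\operatorname{ind}u$. Its *defect* is $\langle\omega-\kappa c_1,[u]\rangle$. The defect is additive under gluing, and vanishes in genus zero.

On ends and necks the energy density is $u^*\omega-\partial_t(H\circ u)$. Elsewhere it differs from $u^*\omega$ by a multiple of $|\bar\partial u|^2=|R|^2$. With (2.3) this gives
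$$\text{energy}\le C+\text{defect}+\tfrac\kappa2\operatorname{ind}u,\tag{2.4}$$
where $C$ is independent of the neck length.

**Definition 2.2.1.** *Let $\mathcal M^p_\sigma$ be the set of solutions of dimension $p$ and defect $\delta$. The cube $\sigma$ is semi-regular in defect $\delta$ if, for $\sigma$ and each of its faces, $D$ is onto at all such solutions with $p\le0$. It is semi-regular if this holds for all $\delta$.*

In that case $\mathcal M^p_\sigma$ is empty for $p<0$, and the points of $\mathcal M^0_\sigma$ lie over the interior of the cube. We keep $\delta$ fixed and omit it from the notation where possible.

**(B)** *Transversality* ([MS, Ch. 8], [Sch]). After a generic perturbation of $R$ away from the ends, $D$ is onto at every solution for $\sigma$ and its faces. If the proper faces are already semi-regular, then a generic perturbation vanishing over the boundary makes $\sigma$ semi-regular. This is the Sard–Smale theorem: variations of $R$ produce all sections supported away from the ends, and by unique continuation no nonzero cokernel element annihilates these.

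**(C)** *Compactness* ([F], [HS], [Sa], [Sch]). Take solutions $(x_\nu,u_\nu)$ of bounded energy, either for cubes $\sigma_\nu\to\sigma$ or for $\sigma^{\ell_\nu}$ with $\ell_\nu\to\infty$. A subsequence converges to a solution $(x,u)$ for $\sigma$, with chains of nonconstant trajectories $v$ attached along the ends and the neck, and with trees of nonconstant holomorphic spheres $w$. The homotopy class is preserved, so
$$\operatorname{ind}u_\nu=\operatorname{ind}u+\sum\operatorname{ind}v+2\sum c_1(w).\tag{2.5}$$
If there are no spheres, the convergence is $C^\infty_{\rm loc}$ on $\Sigma$ and, after translation, on each $v$. On the remaining cylinders $u_\nu$ is then $C^1$-close to periodic orbits, as closely as we wish if the compact sets removed are large enough.

**2.3. Strong convergence.** Let $\alpha$ be an orbit and $E_\alpha=\alpha^*TM$. Write $u=\exp_\alpha\xi$, and transport (2.1) to $E_\alpha$ by a unitary connection. It becomes
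$$D_\alpha\xi+N(\xi)=0,\qquad D_\alpha=\partial_t+A .$$
Here $A$ is $J\nabla_\theta$ plus a term of order zero. It is self-adjoint, and invertible by nondegeneracy. The Fourier transform in $t$ shows that $D_\alpha:H^{s+1}(Z)\to H^s(Z)$ is invertible.

The remainder has the form $N(\xi)=a(\theta,\xi)\nabla\xi+b(\theta,\xi)$, with $a=O(|\xi|)$ and $b=O(|\xi|^2)$. Since $H^2\subset C^0\cap W^{1,4}$, for small $\xi$ we have
$$\|N(\xi)\|_{H^1}\le C\|\xi\|_{C^1}\|\xi\|_{H^2},\qquad \|dN(\xi)\|_{H^2\to H^1}\le C\|\xi\|_{H^2},\tag{2.6}$$
uniformly over cylinders of length at least one.

**Definition 2.3.1.** *A sequence as in (C) converges strongly to $(x,u)$ if $x_\nu\to x$, if $u_\nu\to u$ in $H^2$ on each $\Sigma_T$, and if $u_\nu=\exp_\alpha\xi_\nu$ far out on the ends and the neck, with*
$$\lim_{T\to\infty}\limsup_{\nu\to\infty}\|\xi_\nu\|_{H^2(\text{complement of }\Sigma_T)}=0 .$$

**Lemma 2.3.2.** *Let $\sigma$ be semi-regular in defect $\delta$.*

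(a) *Take solutions of defect $\delta$ and dimension at most $0$, for $\sigma_\nu\to\sigma$ or for $\sigma^{\ell_\nu}$ with $\ell_\nu\to\infty$. In the second case assume that the neck circles have contractible images. Then a subsequence has dimension $0$ and converges strongly to a point of $\mathcal M^0_\sigma$. In particular $\mathcal M^0_\sigma$ is finite.*

(b) *A sequence in $\mathcal M^1_\sigma$ has a subsequence that either converges strongly or breaks once. The latter means that, when $\Sigma$ is viewed as $\Sigma\sqcup Z$ glued with suitable neck lengths $\ell_\nu\to\infty$, it converges strongly to a point of $\mathcal M^0_\sigma$ together with a trajectory of index one.*

*Proof.* By (2.4) we can apply (C). All periodic orbits in the limit are contractible. Trajectories and spheres have defect zero, so $u$ has defect $\delta$, and hence dimension at least $0$. In (2.5) each trajectory contributes at least $1$, by regularity and translation invariance. Each sphere contributes at least $2$, by monotonicity. This leaves only the listed limits.

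To see that the convergence is strong, let $W$ be one of the remaining cylinders, and let $W'$ consist of unit collars of its boundary circles. Let $\beta$ vanish near $\partial W$ and equal $1$ off $W'$. By (2.6),
$$\|\beta\xi_\nu\|_{H^2}\le C\|D_\alpha(\beta\xi_\nu)\|_{H^1}\le C\|\xi_\nu\|_{H^2(W')}+C\|\xi_\nu\|_{C^1(W)}\|\xi_\nu\|_{H^2(W)}.$$
The $C^1$ norm is small, so the last term can be absorbed. Thus $\|\xi_\nu\|_{H^2(W)}\le C\|\xi_\nu\|_{H^2(W')}$. The right side is small by local convergence and (A).

Finally, $\mathcal M^0_\sigma$ is compact, and it is discrete because $D$ is invertible there. ∎

## §3. Signs and Excision

**3.1. Almost complex operators.** Consider real Hilbert spaces of the form $\mathbb R^a\oplus X$ with $X$ complex. The *parity* of such a space is $a$ modulo 2. In a direct sum we concatenate the real coordinates. An operator $L:\mathbb R^a\oplus X\to\mathbb R^b\oplus Y$ is *almost complex* if its component $X\to Y$ is complex linear modulo compact operators.

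Let $L$ be almost complex and invertible. Then $a\equiv b$ modulo 2, because a complex linear Fredholm operator has even real index. If $a$ is odd, replace $L$ by $1_{\mathbb R}\oplus L$. Now identify each $\mathbb R^{2m}$ with $\mathbb C^m$, with the standard orientation. Then $L$ differs by a compact operator from a complex linear operator $C$ of index zero, which we may take to be invertible. Define
$$\operatorname{sgn}L=\deg(C^{-1}L).$$

Here $\deg$ is the Leray–Schauder sign [LS] of an invertible operator of the form identity plus compact. It is $-1$ raised to the number of negative eigenvalues, counted with algebraic multiplicity. It is locally constant, invariant under conjugation, and multiplicative under composition and direct sum. It equals $1$ on complex linear operators, whose real eigenvalues have even multiplicity. So $\operatorname{sgn}L$ does not depend on $C$.

**Lemma 3.1.1.** *The sign is locally constant, and multiplicative under composition and direct sum. It equals $1$ on complex linear operators, and the sign of the determinant on $GL(\mathbb R^a)$. Hence a permutation of summands has the Koszul sign given by their parities, and $-1$ has sign $(-1)^a$ on $\mathbb R^a\oplus X$.*

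*Proof.* For $L'$ near $L$, add the complex linear part of $L'-L$ to $C$. This gives local constancy. For compositions, use
$$(C_1C_2)^{-1}L_1L_2=C_2^{-1}(C_1^{-1}L_1)C_2\cdot C_2^{-1}L_2 .$$
The two normalizations are immediate, and so is the rule for direct sums in even parity.

If $L$ and $L'$ have parities $\epsilon,\epsilon'\in\{0,1\}$, the product of their signs is therefore the sign of $1_{\mathbb R^\epsilon}\oplus L\oplus1_{\mathbb R^{\epsilon'}}\oplus L'$. Moving $\mathbb R^{\epsilon'}$ past $L$ costs the same sign in the source and in the target. So this product is $\operatorname{sgn}(L\oplus L')$. ∎

**3.2. The sign of a Cauchy–Riemann operator.** Fix an orbit $\alpha$. Let $V^\pm$ be the positive and negative spectral subspaces of $A$ in $H^{1/2}(S^1;E_\alpha)$, with projections $P^\pm$. Choose $c\in\mathbb R$ so that the complex linear self-adjoint operator $B=J\nabla_\theta+c$ is invertible, and let $\Pi^\pm$ be its spectral projections. After complexifying,
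$$P^\pm-\Pi^\pm=\pm\frac1{2\pi}\int_{-\infty}^\infty(A+is)^{-1}(B-A)(B+is)^{-1}\,ds .$$
As $B-A$ has order zero, this is a norm convergent integral of compact operators. Hence $\Pi^\pm$ restricts to a Fredholm map from $V^\pm$ to the complex space $\operatorname{im}\Pi^\pm$.

Project further to a closed complex subspace $X^\pm$ of finite codimension, chosen so that the index $m^\pm$ becomes positive. A finite rank modification then gives an isomorphism
$$V^\pm\cong\mathbb R^{m^\pm}\oplus X^\pm.\tag{3.1}$$
Fix these isomorphisms. They make both $P^\pm$ and the inclusion of $V^\pm$ almost complex.

Let $E\to\Sigma$ be a complex vector bundle, identified far out on each end with some $E_\alpha$. An operator
$$D:\mathbb R^a\oplus H^1(E)\to\mathbb R^b\oplus L^2(\Lambda^{0,1}\otimes E)$$
is *admissible* if it is the sum of a compact operator $K$ and a real linear Cauchy–Riemann operator that equals $D_\alpha$ far out on each end. It is *standard* if, in addition, $K$ factors through restriction to some $\Sigma_T$ and its values are supported there. The standard operators form a convex set. It is dense, since $K$ can be cut off on both sides.

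The linearization at a solution is admissible, with $u^*TM$ identified with $E_\alpha$ by parallel transport. Indeed, a decaying term of order zero is compact.

For $D$ standard and $T$ large, define
$$L_T:\mathbb R^a\oplus H^1(\Sigma_T;E)\to\mathbb R^b\oplus L^2(\Sigma_T;\Lambda^{0,1}\otimes E)\oplus\bigoplus_eV_e$$
to be $D$ together with the projected boundary values. We take $V_e=V^-$ at a positive end and $V_e=V^+$ at a negative end. Terms of order zero are compact on $\Sigma_T$, so $L_T$ is almost complex.

**Lemma 3.2.1.** *If $D$ is standard and invertible, then $L_T$ is invertible, and its sign is independent of large $T$.*

*Proof.* The $H^1$ solutions of $D_\alpha\xi=0$ on $[T,\infty)\times S^1$ are $e^{-(t-T)A}\zeta$ with $\zeta\in V^+$. On a negative end the same holds with $V^-$. So a section over $\Sigma_T$ has zero components in all $V_e$ exactly when it extends to an $H^1$ section solving the equation outside $\Sigma_T$. The extension is unique.

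Since $D$ is invertible, it therefore maps the elements with zero boundary components bijectively onto $\mathbb R^b\oplus L^2(\Sigma_T)$. The boundary value map is onto, so $L_T$ is invertible. After the collars are rescaled to a fixed length, $L_T$ is norm continuous in $T$. ∎

**Definition 3.2.2.** *For $D$ standard and invertible, put $\operatorname{sgn}D=\operatorname{sgn}L_T$. For $D$ admissible and invertible, $\operatorname{sgn}D$ is the common sign of the standard operators in a small ball about $D$.*

The second sentence makes sense because those operators form a nonempty convex set of invertible operators.

The sign depends on the order of the *list* of $D$, by which we mean the $b$ real coordinates of the target and the ends. Unless stated otherwise the real coordinates come first.

Applying the parity condition of §3.1 to $D_\alpha$ gives $m^+\equiv m^-$ modulo 2. An operator on a disk with one negative end has index congruent to $\mu(\alpha)$. It becomes invertible when finite dimensional summands are added, so $m^\pm\equiv\mu(\alpha)$. Thus an end has the parity of its orbit.

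Finally we normalize (3.1). Reversing one real coordinate of $V^-$ if necessary, we arrange that
$$\operatorname{sgn}D_\alpha=1\quad\text{when the negative end of $Z$ is listed first.}\tag{3.2}$$

**3.3. Excision.** Suppose $e^+$ and $e^-$ have the same orbit $\alpha$. Use the coordinate $t=t_+=t_-+\ell$ on both ends, on the neck of $\Sigma^\ell$, and on an auxiliary copy of $Z$. Let $\phi(t)=\phi_1(t/\ell)$, where $\phi_1$ is smooth, equals $0$ on $(-\infty,\frac13]$, and equals $\frac\pi2$ on $[\frac23,\infty)$.

Let $\xi$ be a section over $\Sigma$, with restrictions $\xi_\pm$ to $e^\pm$. Put
$$\xi'=\cos\phi\,\xi_++\sin\phi\,\xi_-\ \text{ on the neck},\qquad \xi''=-\sin\phi\,\xi_++\cos\phi\,\xi_-\ \text{ on }Z,$$
and $\xi'=\xi$ on the rest of $\Sigma^\ell$. Then $\rho\xi=(\xi',\xi'')$ defines complex linear isomorphisms
$$\rho:H^s(\Sigma)\to H^s(\Sigma^\ell)\oplus H^s(Z).$$
They and their inverses are bounded uniformly in $\ell\ge1$.

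A standard operator $D$ induces an operator $D^\ell$ on $\Sigma^\ell$ for large $\ell$. The entries of $\rho$ are real functions of $t$, so they commute with $A$. Hence
$$\rho^{-1}(D^\ell\oplus D_\alpha)\rho\,\xi=D\xi+\phi'\cdot(\xi_-,-\xi_+),\qquad\phi'=O(1/\ell).\tag{3.3}$$

**Proposition 3.3.1.** *The sign of invertible admissible operators has the following properties.*

(a) *It is constant along continuous paths. The complex structures of $\Sigma$ and $E$ may vary on a compact set.*

(b) *It is multiplicative under disjoint union, with the lists concatenated. Reordering the list changes it by the Koszul sign. An automorphism of $\mathbb R^a$ or $\mathbb R^b$ changes it by the sign of the determinant.*

(c) *Let $D$ be standard and invertible, and let $e^+,e^-$ be consecutive in its list, in this order. Then for large $\ell$ the operator $D^\ell$ is invertible, and $\operatorname{sgn}D^\ell=\operatorname{sgn}D$.*

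*Proof.* A path can be approximated uniformly by a path of standard operators. So (a) and (b) follow from Lemma 3.1.1.

For (c), note that the operator (3.3) is standard and tends to $D$ in norm. For large $\ell$ it is therefore invertible, with the sign of $D$. The pair $e^+,e^-$ has even parity, so we may move it to the end of the list.

Truncate at some $T>\ell$. Then $\rho$ identifies the truncation of (3.3) with that of $D^\ell\oplus D_\alpha$. On the last two boundary summands the identification is
$$V^-\oplus V^+\to V^+\oplus V^-,\qquad(\zeta^-,\zeta^+)\mapsto(\zeta^+,-\zeta^-).$$
The interchange and the minus sign each contribute $(-1)^{\mu(\alpha)}$, so this map has sign $1$. Thus $\operatorname{sgn}D=\operatorname{sgn}D^\ell\cdot\operatorname{sgn}D_\alpha$, and (3.2) finishes the proof. ∎

The *sign of a solution* with invertible linearization is $\operatorname{sgn}D$. An isomorphism of cubes changes $D$ only by complex linear isomorphisms and by a triangular operator with identity diagonal. It therefore preserves the sign.

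**Remark 3.3.2.** To translate into determinant lines, multiply the orientation given by our sign by $(-1)^{i(i+1)/2}$, where $i=\operatorname{ind}u$. This gives a coherent system with the sign rules of [BR, §3.4], and accounts for the factor $(-1)^{q(q-1)/2}$ in their definition of $Q$. Excision should be understood with the real rotation above. The unitary path used in [BR] involves $J$, which need not commute with $A$.

No generality is lost by using this one system. The ratio of two coherent systems is multiplicative under gluing and equals $1$ on closed surfaces. Closing the ends with disks shows that it has the form $\prod_e\tau(\alpha_e)$ with $\tau=\pm1$. Such a factor only changes the signs of the generators of the Floer complex.

**3.4. Gluing isolated solutions.**

**Proposition 3.4.1.** *Let $(x^0,u^0)$ be a solution for $\sigma$, with $x^0$ interior and with invertible linearization. Suppose it has the same limit $\alpha$ at the consecutive ends $e^+,e^-$.*

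*For large $\ell$ there is a solution $(x_\ell,u_\ell)$ for $\sigma^\ell$ with invertible linearization, and with the same sign, defect and remaining limits. These solutions converge strongly to $(x^0,u^0)$. Any sequence of solutions for $\sigma^{\ell_\nu}$ that converges strongly to $(x^0,u^0)$ eventually agrees with them.*

*The same holds if we adjoin to (2.2) equations that prescribe the energy on some ends other than $e^\pm$.*

*Proof.* Choose a smooth map $\bar u$ that is $C^0$-close to $u^0$ and equals the limiting orbits far out on the ends. Write $u=\exp_{\bar u}\xi$, and trivialize the target by parallel transport. The equations become $F(x,\xi)=0$, where $F$ is a $C^1$ map on an open subset of $\mathbb R^q\oplus H^2$, with values in $\mathbb R^b\oplus H^1$. Here $b$ is the number of adjoined equations. Far out on the ends $F=D_\alpha\xi+N(\xi)$. Our solution is a zero $y^0=(x^0,\xi^0)$ of $F$.

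The same local expressions define a map $F^\ell$ on $\Sigma^\ell$. Put
$$G_\ell=\rho^{-1}\circ(F^\ell\oplus D_\alpha)\circ\rho .$$
Since $D_\alpha$ is invertible, the zeros of $G_\ell$ are exactly the points $(x,\rho^{-1}(\xi',0))$ with $F^\ell(x,\xi')=0$.

Let $U_\ell$ be the part of $e^+\sqcup e^-$ where $|t_\pm|\ge\ell/3$. Outside $U_\ell$ we have $G_\ell=F$. On $U_\ell$,
$$G_\ell-F=\phi'\cdot(\xi_-,-\xi_+)+(\cos\phi,\sin\phi)\,N(\xi')-\bigl(N(\xi_+),N(\xi_-)\bigr).$$
So (2.6) gives
$$\|G_\ell(y^0)\|\le C\|\xi^0\|_{H^2(U_\ell)},\qquad\|dG_\ell(x,\xi)-dF(x,\xi)\|\le C\bigl(\ell^{-1}+\|\xi\|_{H^2(U_\ell)}\bigr).$$
The norm $\|\xi^0\|_{H^2(U_\ell)}$ tends to zero. Hence there is a fixed ball $\mathcal B$ about $y^0$ on which, for all large $\ell$, both $dF$ and $dG_\ell$ lie within $\frac12\|dF(y^0)^{-1}\|^{-1}$ of $dF(y^0)$. In particular they are invertible on $\mathcal B$.

By the contraction principle $G_\ell$ has exactly one zero $y_\ell$ in $\mathcal B$, and $y_\ell\to y^0$. Strong convergence of solutions $(x_\nu,\xi_\nu)$ says precisely that $(x_\nu,\rho^{-1}(\xi_\nu,0))\to y^0$. This proves existence, convergence and uniqueness. The glued map has the same homology class as $u^0$, and so the same defect.

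It remains to compare signs. Choose $y^1=(x^0,\xi^1)\in\mathcal B$ with $\xi^1$ smooth and compactly supported. On the segments from $y^0$ to $y^1$ and from $y^1$ to $y_\ell$, the sections are smooth and decay with all derivatives. Identify $\bar u^*TM$ with $u^*TM$ by $d\exp$ in the source. Then $dF$ along the first segment, and $dF^\ell$ along the image of the second under $\rho$, are continuous paths of admissible operators. They are invertible from $H^2$ to $H^1$, and hence from $H^1$ to $L^2$ by elliptic regularity.

By Proposition 3.3.1(a) we may therefore compare the signs at $y^1$. There $dF(y^1)$ is standard and $dF^\ell(y^1)=dF(y^1)^\ell$ for large $\ell$. Proposition 3.3.1(c) completes the proof. ∎

## §4. Operations and Relations

**4.1. The Floer complex and the map $Q$.** By monotonicity, the energy of a trajectory is determined by its limits and its index. Fix $\hbar>0$ smaller than the energy of every nonconstant trajectory of index at most two.

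Write $f_{e,\ell}$ for the energy on the part $|t|\ge\ell$ of an end $e$. On $Z$ write $f_{\pm,\ell}$. For a nonconstant trajectory $v$, the zeros of $\partial_tv$ are isolated [FHS]. Hence
$$df_{+,0}(\partial_tv)=-\int_{t=0}|\partial_tv|^2<0,\qquad df_{-,0}(\partial_tv)>0.\tag{4.1}$$
If $v$ has index one or two, then each of the conditions $f_{\pm,0}=\hbar$ selects exactly one translate of $v$. Either condition excludes the breaking in Lemma 2.3.2(b), applied on $Z$. So there are finitely many trajectories of index one, up to translation.

For such a trajectory put $\epsilon(v)=\operatorname{sgn}(\lambda,D)$, where $\lambda$ is any functional with $\lambda(\partial_tv)<0$, and the list is ($\mathbb R$, negative end, positive end). These functionals form a convex set, so the choice is immaterial. Let $n(\alpha,\beta)$ be the sum of $\epsilon(v)$ over the index one trajectories from $\alpha$ at $-\infty$ to $\beta$ at $+\infty$.

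The groups $CF_*$ and $CF^*$ are freely generated by the orbits. We give $\alpha$ degree $\mu(\alpha)$ in the first and $-\mu(\alpha)$ in the second, modulo $2N_0$. With the conventions of [BR], the differentials are
$$d\gamma=\sum_\beta(-1)^{\mu(\beta)}n(\gamma,\beta)\,\beta,\qquad d^*\gamma=\sum_\beta n(\beta,\gamma)\,\beta .$$
We extend them to tensor products by the graded Leibniz rule, and call the result $d$. The pairing $CF_*\otimes CF^*\to\mathbb Z$ that makes the orbits dual bases commutes with $d$.

**Definition 4.1.1.** *If $\sigma$ is semi-regular in defect $\delta$, put*
$$Q_\delta\sigma=\sum_{(x,u)\in\mathcal M^0_\sigma}\operatorname{sgn}(x,u)\;\alpha_1\otimes\cdots\otimes\alpha_k .$$
*Here $\alpha_i$ is the limit of $u$ at the $i$-th end. It is regarded in $CF^*$ at a negative end and in $CF_*$ at a positive end.*

The sum is finite by Lemma 2.3.2. It is empty for a degenerate cube.

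**4.2. The relations on chains.**

**Theorem 4.2.1.** *We have $d^2=0$. If $\sigma$ is semi-regular in defect $\delta$, then $dQ_\delta\sigma=Q_\delta\partial\sigma$. For connected surfaces $Q_\delta$ has degree $2n(1-g-k^-)$ modulo $2N_1$, and modulo $2N_0$ if $g=0$. Reordering the ends permutes the factors of $Q_\delta\sigma$ with the Koszul sign.*

*Proof.* The degree is read off from (2.3), and the last statement is Proposition 3.3.1(b). We turn to the chain map identity.

By Lemma 2.3.2(a) and the implicit function theorem, a small perturbation of $\sigma$ preserves the points of $\mathcal M^0$ for $\sigma$ and its faces, with their signs, and creates no new ones. By (B) we may thus assume that $D$ is onto at all solutions for $\sigma$ and its faces.

Fix the limits $\alpha_1,\dots,\alpha_k$. The corresponding part of $\mathcal M^1_\sigma$ is a 1-manifold, whose boundary consists of the spaces $\mathcal M^0$ of the codimension one faces. Orient it by calling a covector $\lambda$ positive if $\operatorname{sgn}(\lambda,D)=1$, where $\lambda$ is extended in any way to the domain of $D$. This is well defined and continuous by Proposition 3.3.1(a) and (b). Let
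$$\mathcal N_\ell=\{(x,u)\in\mathcal M^1_\sigma: f_{e,\ell}(u)\le\hbar\text{ for every end }e\}.$$
This set is compact by Lemma 2.3.2(b), since an escaping trajectory would carry energy greater than $\hbar$.

*The new boundary points.* Take points of $\mathcal N_{\ell_\nu}$ with $f_{e,\ell_\nu}=\hbar$ and $\ell_\nu\to\infty$. No subsequence converges strongly, as this would force $f_{e,\ell_\nu}\to0$. So a subsequence breaks off one trajectory $v$, with some neck lengths $s_\nu$. For the same reason it breaks at the end $e$.

The difference $\ell_\nu-s_\nu$ is bounded, for otherwise $f_{e,\ell_\nu}$ would accumulate at $0$ or at the energy of $v$. Translating $v$, we may take $s_\nu=\ell_\nu$. The limit is then a point of $\mathcal M^0_\sigma$ together with a trajectory that has energy $\hbar$ on its free end.

There are finitely many such pairs. By (4.1), each is a solution on $\Sigma\sqcup Z$ with one adjoined equation and invertible linearization. So Proposition 3.4.1 shows that, for large $\ell$, these pairs correspond bijectively to the points of $\mathcal N_\ell$ with $f_{e,\ell}=\hbar$.

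At those points $(df_{e,\ell},D)$ is invertible, $x$ is interior, and $f_{e',\ell}<\hbar$ for $e'\ne e$. At the finitely many points over the faces, all $f_{e,\ell}$ are less than $\hbar$. Thus $\mathcal N_\ell$ is a compact oriented 1-manifold. The sum of $\operatorname{sgn}(\lambda,D)$ over its boundary, with $\lambda$ pointing outward, is zero.

*The faces.* On $x_\nu=1$ take $\lambda=dx_\nu$, and on $x_\nu=0$ take $\lambda=-dx_\nu$. Moving $x_\nu$ to the front of $\mathbb R^q$ costs $(-1)^{\nu-1}$. It makes $(dx_\nu,D)$ triangular, with diagonal entries $1_{\mathbb R}$ and the operator of the face. These points therefore contribute the coefficient of $\alpha_1\otimes\cdots\otimes\alpha_k$ in $Q_\delta\partial\sigma$.

*The broken pairs.* Let $e$ be the $i$-th end, so that $\lambda=df_{e,\ell}$. Let $\gamma$ be the intermediate orbit, and put $s=\mu(\alpha_1)+\cdots+\mu(\alpha_{i-1})$. The list of $v$ has even parity, so it can be moved next to $e$ at no cost. We then move its entry $\mathbb R$ to the front, and glue.

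- If $e$ is positive, we place the list $(\mathbb R,\gamma,\alpha_i)$ after $e$. By (4.1) the contribution is
$$(-1)^{s+\mu(\gamma)}\operatorname{sgn}(x,u)\,\epsilon(v)=-(-1)^{s+\mu(\alpha_i)}\operatorname{sgn}(x,u)\,\epsilon(v).$$
- If $e$ is negative, we place the list $(\mathbb R,\alpha_i,\gamma)$ before $e$. By (4.1) the contribution is $-(-1)^s\operatorname{sgn}(x,u)\,\epsilon(v)$.

These terms add up to the coefficient of $\alpha_1\otimes\cdots\otimes\alpha_k$ in $-dQ_\delta\sigma$. This proves the identity.

*The relation $d^2=0$.* Apply the same argument to the index two trajectories from $\alpha$ to $\beta$, with the adjoined equation $f_{+,0}=\hbar$. A sphere in a limit would have $c_1=1$ and leave only constant trajectories. It would then meet an orbit, which regularity forbids. The normalization prevents breaking at the positive end.

So the condition $f_{-,\ell}\le\hbar$ cuts out a compact 1-manifold. Its boundary points correspond to pairs $(v_1,v_2)$ of index one trajectories, each with energy $\hbar$ on its free end. Their signs are $\epsilon(v_1)\epsilon(v_2)$ times a factor independent of the pair. Hence $\sum_\gamma n(\alpha,\gamma)n(\gamma,\beta)=0$. ∎

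Given ends $e^+$ and $e^-$, let $\operatorname{tr}$ be the following contraction. Move their two factors next to each other, in this order and with the Koszul sign, and pair them.

**Theorem 4.2.2.** (a) *If $\sigma_1$ and $\sigma_2$ are semi-regular, then so is $\sigma_1\times\sigma_2$, and*
$$Q_\delta(\sigma_1\times\sigma_2)=\sum_{\delta_1+\delta_2=\delta}Q_{\delta_1}\sigma_1\otimes Q_{\delta_2}\sigma_2 .$$

(b) *Let $\sigma$ be semi-regular. Assume either that all periodic orbits of $H$ are contractible, or that one of $e^\pm$ lies on a component of genus zero that does not contain the other. Then for each $\delta$ and all large $\ell$, the cube $\sigma^\ell$ is semi-regular in defect $\delta$, and*
$$Q_\delta(\sigma^\ell)=\operatorname{tr}Q_\delta\sigma .$$

*Proof.* (a) A solution for a face of the product is a pair of solutions, each of dimension at least $0$. If the total dimension is at most $0$, both have dimension $0$, and the linearization is a direct sum of invertible operators. Now use Proposition 3.3.1(b). The sum is finite by Lemma 2.3.2(a).

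(b) By Theorem 4.2.1 we may assume that $e^+,e^-$ are consecutive. Under the second hypothesis the neck circle has contractible image, since it bounds a planar surface whose other ends have contractible limits. Under the first, all periodic orbits in a limit are contractible anyway, which is all that the proof of Lemma 2.3.2(a) uses.

Apply that lemma to $\sigma$ and its faces. For large $\ell$ there are no solutions of negative dimension. By Proposition 3.4.1, those of dimension $0$ correspond bijectively to the points of $\mathcal M^0_\sigma$ with equal limits at $e^+$ and $e^-$. They have invertible linearizations and the same signs. ∎

Part (b) for a connected surface is the self-gluing relation. Parts (a) and (b) together give the relation for gluing two surfaces.

**Theorem 4.2.3.** *If $H$ is independent of time, then $Q_\delta\sigma$ is unchanged when the coordinates $\theta$ on the ends are rotated by angles depending smoothly on $x$. Thus $Q_\delta$ is defined on unframed cubes.*

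*Proof.* The equation and its solutions do not change. The orbits are constant, since a nonconstant one would be degenerate. So the rotation $r_s$ by an angle $s$ commutes with $A$ and $J$, and acts on $V^\pm$ by an almost complex automorphism. Its sign is $(\operatorname{sgn}r_{s/2})^2=1$. Apart from the changes discussed after Proposition 3.3.1, this is the only change in $L_T$. ∎

**4.3. The relations on homology.** Write $\mathfrak J^*$ for $\mathfrak J^*_{g,k^-,k^+}$.

**Theorem 4.3.1.** *Each $Q_\delta$ induces a homomorphism*
$$H_*(\mathfrak J^*)\to H\bigl((CF^*)^{\otimes k^-}\otimes(CF_*)^{\otimes k^+}\bigr).$$
*These homomorphisms are equivariant and satisfy the relations of Theorem 4.2.2. If $H$ is independent of time, they factor through $H_*(\mathfrak J^{0*})$.*

*Proof.* We assign to each cube $\sigma$ in $\mathfrak J^*$ a perturbation $\eta_\sigma$ of $R$, vanishing on the ends, such that $\sigma+\eta_\sigma$ is semi-regular. We require compatibility with faces and degeneracies. This makes sense because data without automorphisms can be identified in only one way.

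Such a system exists by induction on $q$: extend the perturbations from the boundary and apply (B). We can take $\eta_\sigma=0$ when $\sigma$ is already semi-regular. Then $\sigma\mapsto Q_\delta(\sigma+\eta_\sigma)$ is a chain map on all of $C_*(\mathfrak J^*)$ that extends $Q_\delta$.

The same induction, applied to the cubes $[0,1]\times\sigma$, shows that any two systems give chain homotopic maps. This remains true for systems that are semi-regular only in defect $\delta$. It also remains true when the perturbations are indexed by any cubical set mapping to the cubes of $\mathfrak J^*$.

Let $z$ be a cycle, or a product of two cycles, such that $z^\ell$ lies in the appropriate space $\mathfrak J^*$ for all $\ell$. This is automatic if an end remains after gluing. Otherwise it is the condition on representatives by which the gluing map on homology is defined. For large $\ell$, both $\eta_{\sigma^\ell}$ and $(\eta_\sigma)^\ell$ are systems for the cubes $\sigma^\ell$, indexed by the finitely many faces $\sigma$ of $z$. The first computes $Q_\delta[z^\ell]$. By Theorem 4.2.2 the second gives $\operatorname{tr}Q_\delta[z]$. So these classes agree.

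Equivariance follows in the same way from Theorem 4.2.1. By Theorem 4.2.3 the construction also applies to $\mathfrak J^{0*}$. A system there pulls back to a system on any cycle that projects to $\mathfrak J^{0*}$, which gives the factorization. ∎

This completes the proof of parts 1–4. The arguments are unchanged if $J$ depends on the point of $\Sigma$ and different ends carry different regular pairs. That is the version from which [BR, §4.5] deduce independence of $(H,J)$.

**4.4. An infinite moduli space.** We show that in general the defects must be kept separate.

Let $M=\mathbb C/\mathbb Z[i]$, so that $\pi_2(M)=0$. Let $\Sigma=\mathbb R^2/\mathbb Z^2$, with modulus $\tau$ in a small open disk in the upper half plane. Every map has index zero. The equation is
$$Lu+R(x,y,u)=0,\qquad L=\partial_y-\tau\partial_x .$$
Let $c>0$ be a uniform lower bound for $L$ on functions of mean zero in $L^2$. Consider only data with $\|R\|_{C^1}<c/2$.

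Put $u=ax+by+w$ with $a,b\in\mathbb Z[i]$ and $a\neq0$. By the contraction principle there is a unique $w$ of mean zero, continuous in $\tau$, that solves the equation up to a constant. The remaining condition is
$$\tau=\frac ba+\frac1a\int R(x,y,u)\,dx\,dy .$$
If $b/a$ lies in our disk at distance more than $c/|a|$ from its boundary, Brouwer's theorem solves this within $c/|a|$ of $b/a$. So for every $m$, the data that have a solution with $|a|>m$ are dense.

A small change of $R$ vanishing on the graph of $u$ replaces $D$ by $D+\varepsilon$. Since $D+c/2$ is invertible, the analytic Fredholm theorem shows that $D+\varepsilon$ is invertible for all small $\varepsilon\ne0$. Hence the data that have a nondegenerate solution with $|a|>m$ form an open dense set.

By Baire's theorem, a generic datum of this kind is semi-regular, has no automorphisms, and has infinitely many solutions of dimension zero.
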